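\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}\allowdisplaybreaks
\def\cM{\mathcal M}
\def\eps{\varepsilon}

\begin{document}

\title{\large\bf The exact range of the fractional Gagliardo--Nirenberg inequalities in Morrey smoothness spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when
$$
\|u\|_X\lesssim \|u\|_{X_0}^{1-\theta}\|u\|_{X_1}^{\theta},\qquad 0<\theta<1,
$$
where each of $X,X_0,X_1$ is, independently of the others, a Besov-type space, a Triebel--Lizorkin-type space or a Besov--Morrey space on $\mathbb R^n$. All parameters are allowed, in both the homogeneous and the nonhomogeneous setting. The theorems of Hajaiej, Molinet, Ozawa and Wang are special cases with Morrey parameters $\tau=\tau_0=\tau_1=0$. For Besov--Morrey targets there are isolated exceptions. For instance, if $0<\tau_1<1/p_1$ and $2/p=1+1/p_1$, then
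$$
\|u\|^2_{\dot N^{0,\tau_1/2}_{p,2}}\lesssim \|u\|_{\dot F^0_{1,2}}\|u\|_{\dot B^{0,\tau_1}_{p_1,2}}
$$
holds precisely when $p_1=1$ or $p_1\ge2$.
\end{abstract}

\section{Introduction}

The inequality of Gagliardo \cite{Ga} and Nirenberg \cite{Ni} (GN for short) bounds one norm of a function by a geometric mean of two others. In nonlinear problems it is often needed at borderline exponents, so one wants to know its exact range. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the parameters, $a\sim b$ if $a\lesssim b\lesssim a$, and $a^+=\max(a,0)$. We fix $\theta\in(0,1)$ and put $\theta_0=1-\theta$, $\theta_1=\theta$. Sums and products over $i$ run over $i=0,1$, and
$$
s_\theta=\sum\theta_is_i,\qquad 1/p_\theta=\sum\theta_i/p_i,\qquad 1/q_\theta=\sum\theta_i/q_i .
$$
For Besov spaces the range was found by Hajaiej, Molinet, Ozawa and Wang.

\begin{thm}[\cite{HMOW}]\label{old}
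The inequality $\|u\|_{\dot B^s_{p,q}}\lesssim\prod\|u\|^{\theta_i}_{\dot B^{s_i}_{p_i,q_i}}$ holds if and only if $s-n/p=s_\theta-n/p_\theta$, $s\le s_\theta$, and one of the following is true: {\rm(a)} $q\ge q_\theta$; {\rm(b)} $s=s_\theta$, $p_0=p_1$, $s_0\ne s_1$; {\rm(c)} $s<s_\theta$, $s_0-n/p_0\ne s_1-n/p_1$.
\end{thm}

The same paper treats three Triebel--Lizorkin spaces with $q_0=q_1=\infty$. Later, Brezis and Mironescu \cite{BM2} settled the Sobolev scale and Chen \cite{Ch} the Riesz potential scale with its endpoints. Byeon, Kim and Oh \cite{BKO} studied Lorentz refinements.

We consider the Morrey smoothness spaces. They contain the Besov and Triebel--Lizorkin spaces, $BMO$, $BMO^{-1}$, the $Q$-spaces and the Sobolev--Morrey spaces, and have been used for the Navier--Stokes equation since \cite{KY}. GN inequalities in these scales were proved under various sufficient conditions in \cite{Si,Tr,SW,PP,Dr,HLMS}. Sharp conditions for embeddings, that is, for $X_0=X_1$, were studied in \cite{HS,YHSY}. We know of no earlier characterization of the GN inequality itself.

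Let $\triangle_j$, $j\in\mathbb Z$, be the homogeneous Littlewood--Paley operators. The letters $P,Q,Z$ denote dyadic cubes, and $P$ has {\it level} $j_P$ if its side is $2^{-j_P}$. For $s\in\mathbb R$, $0<p,q\le\infty$ and $\tau\ge0$, put $\|v\|_{\cM^\tau_p}=\sup_P|P|^{-\tau}\|v\|_{L^p(P)}$ and
\begin{align}
\|u\|_{\dot B^{s,\tau}_{p,q}}&=\sup_P|P|^{-\tau}\big\|\{2^{js}\|\triangle_ju\|_{L^p(P)}\}_{j\ge j_P}\big\|_{\ell^q},\label{B}\\
\|u\|_{\dot F^{s,\tau}_{p,q}}&=\sup_P|P|^{-\tau}\big\|\,\|\{2^{js}\triangle_ju\}_{j\ge j_P}\|_{\ell^q}\big\|_{L^p(P)}\qquad(p<\infty),\label{F}\\
\|u\|_{\dot N^{s,\tau}_{p,q}}&=\big\|\{2^{js}\|\triangle_ju\|_{\cM^\tau_p}\}_{j\in\mathbb Z}\big\|_{\ell^q}\qquad(\tau\le1/p).\label{N}
\end{align}
These define the Besov-type, Triebel--Lizorkin-type and Besov--Morrey spaces, modulo polynomials. The following coincidences are known \cite{YY,YSY}. We have $\dot B^{s,0}_{p,q}=\dot N^{s,0}_{p,q}=\dot B^s_{p,q}$, $\dot F^{s,0}_{p,q}=\dot F^s_{p,q}$, $\dot B^{s,\tau}_{p,\infty}=\dot N^{s,\tau}_{p,\infty}$, $\dot N^{s,1/p}_{p,q}=\dot B^s_{\infty,q}$ and $\dot F^{s,1/p}_{p,q}=\dot F^s_{\infty,q}=\dot B^{s,1/q}_{q,q}$. For $\tau>1/p$, both \eqref{B} and \eqref{F} define $\dot B^{s+n(\tau-1/p)}_{\infty,\infty}$. So every one of these spaces appears in the following table, which also defines two indices $r$ and $\rho$.
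\begin{center}
\begin{tabular}{c|c|c|c|c}
type & space & range & $r$ & $\rho$\\ \hline
N & $\dot N^{s,\tau}_{p,q}$ & $0\le\tau<1/p$, or $p=\infty$, $\tau=0$ & $q$ & $q$\\
B & $\dot B^{s,\tau}_{p,q}$ & $0<\tau\le1/p$, $q<\infty$ & $q$ & $\infty$\\
F & $\dot F^{s,\tau}_{p,q}$ & $0\le\tau<1/p$ & $p$ & $p$ if $\tau=0$, $\infty$ if $\tau>0$
\end{tabular}
\end{center}
A space of type B with $\tau p=1$ is called a {\it Carleson space}. To each space we attach
$$
\kappa=1/p-\tau\ge0,\qquad \sigma=s-n\kappa,\qquad L(d)=d/p-\tau,
$$
and, for $c\ge0$,
$$
\Psi(c)=\begin{cases}(1-c)^+/q-(c-1)^+/p&\text{for type F},\\ (1/q-c/p)^+&\text{for Carleson spaces},\\ 1/q-c/p&\text{otherwise}.\end{cases}
$$

Let $X,X_0,X_1$ be spaces from the table. Quantities without a subscript belong to $X$, and those with subscript $i$ to $X_i$. We study
\begin{equation}\label{GN}
\|u\|_X\lesssim\|u\|_{X_0}^{1-\theta}\|u\|_{X_1}^\theta,\qquad u\in X_0\cap X_1 .
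\end{equation}
Put $\Phi=\sum\theta_iL_i^+$. Two conditions will be needed in all cases:
\begin{align}
\sigma&=\theta_0\sigma_0+\theta_1\sigma_1,\label{C1}\\
L(d)&\le\Phi(d)\quad\text{for }0\le d\le1 .\label{C2}
\end{align}
The second comes from testing on sets of dimension $nd$. Assuming both, let
$$
K=\{d\in[0,1]:L(d)=\Phi(d)\},\qquad D=(\sigma_0+nL_0^+)-(\sigma_1+nL_1^+).
$$
By convexity, $K$ is empty, a point or an interval, and $L_0^+,L_1^+$ are affine on $K$. We call the triple {\it flat} if $s_0=s_1=s$, which is equivalent to $1\in K$ and $D(1)=0$. We call it {\it resonant} if it is not flat, $K\neq\emptyset$, and $D$ is not a nonzero constant on $K$. For $t=(t_0,t_1)\in[0,1]^2$ write
$$
L^t(d)=\sum\theta_it_iL_i(d)=:\frac d{p(t)}-\tau(t),\qquad \frac1{r(t)}=\sum\theta_i\Big(\frac{t_i}{r_i}+\frac{1-t_i}{\rho_i}\Big).
$$

\begin{thm}\label{T1}
Let $X$ be of type B, of type F, or a Besov space $\dot B^s_{p,q}$, and let $X_0,X_1$ be arbitrary. Then \eqref{GN} holds if and only if \eqref{C1} and \eqref{C2} hold and
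\begin{align}
&\Psi(c)\le\theta_0\Psi_0(c)+\theta_1\Psi_1(c)\ \text{ for all }c\ge0,&&\text{if the triple is flat},\label{C3}\\
&L=L^t\text{ and }r\ge r(t)\ \text{ for some }t\in[0,1]^2,&&\text{if the triple is resonant}.\label{C4}
\end{align}
\end{thm}

All the functions involved are piecewise affine, so \eqref{C2} and \eqref{C3} amount to finitely many inequalities. The remaining targets are covered by the next theorem.

\begin{thm}\label{T2}
Let $X=\dot N^{s,\tau}_{p,q}$ with $0<\tau<1/p$, and let $X_0,X_1$ be arbitrary. Then \eqref{GN} holds if and only if \eqref{C1}, \eqref{C2} and \eqref{C3} hold,
\begin{equation}\label{C5}
\frac1q\le\frac{\theta_0}{\rho_0}+\frac{\theta_1}{\rho_1}\qquad\text{unless $\sigma_0\ne\sigma_1$ and $L_0^+=L_1^+$ on $K$},
\end{equation}
and the triple is not exceptional. Here {\rm exceptional} means that, possibly after interchanging the indices $0$ and $1$, the triple is flat, $X_0=\dot F^s_{p_0,q_0}$, $X_1$ is of type B, $p_0<q_0$, $p_1<q_1$, $q=p_0/\theta_0$, and one of the following holds:
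\begin{itemize}
\item[\rm(E1)] $\tau_1p_1=1$;
\item[\rm(E2)] $q=q_\theta$, $q_0\ne q_1$ and $\tau_1q_1>1$;
\item[\rm(E3)] $q=q_\theta$, $p=p_\theta$ and $(p_0,q_0)\ne(p_1,q_1)$.
\end{itemize}
\end{thm}

For Triebel--Lizorkin--Morrey and Sobolev--Morrey spaces the answer is short.

\begin{cor}\label{C}
If all three spaces are of type F, then \eqref{GN} holds if and only if \eqref{C1} and \eqref{C2} hold and $q\ge q_\theta$ in case $s_0=s_1=s$. In particular, for $1<p,p_i<\infty$, $0\le\tau<1/p$ and $0\le\tau_i<1/p_i$, the inequality
$$
\|(-\Delta)^{s/2}u\|_{\cM^\tau_p}\lesssim\|(-\Delta)^{s_0/2}u\|^{1-\theta}_{\cM^{\tau_0}_{p_0}}\|(-\Delta)^{s_1/2}u\|^{\theta}_{\cM^{\tau_1}_{p_1}}
$$
is equivalent to \eqref{C1} and \eqref{C2}.
\end{cor}

Theorems \ref{T1} and \ref{T2} are proved in Sections 2 and 3. Section 4 contains Corollary \ref{C} and other special cases, and Section 5 gives the nonhomogeneous classification. The proofs borrow Oru's pointwise interpolation argument (see \cite{BM1}), the large subsets of cubes of Frazier and Jawerth \cite{FJ}, and Tao's frequency envelopes \cite{Ta}.

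\section{Proof of Theorem \ref{T1}}

Expand $u=\sum c_Q^\epsilon\psi^\epsilon(2^jx-k)$ in Meyer wavelets, where $Q=2^{-j}(k+[0,1)^n)$, and put $f_j=\sum_{j_Q=j}\sum_\epsilon|c^\epsilon_Q|1_Q$. The wavelet characterization of our spaces says that $\|u\|_X\sim\|f\|_X$, where $\|f\|_X$ is given by \eqref{B}--\eqref{N} with $f_j$ in place of $\triangle_ju$; see \cite{LSUYY,BHYY,Sa}. By monotone convergence, \eqref{GN} is therefore equivalent to the same inequality for sequences
$$
f_j=\sum_{j_Q=j}a_Q1_Q,\qquad a_Q\ge0,
$$
with finitely many nonzero $a_Q$. We work with such sequences from now on. We write $A_i=\|f\|_{X_i}$, $\cM=\cM^\tau_p$ and $\cM_i=\cM^{\tau_i}_{p_i}$.

The definitions give
\begin{equation}\label{sup}
2^{j\sigma}\|f_j\|_\infty\le2^{js}\|f_j\|_{\cM}\lesssim\|f\|_X .
\end{equation}
If $\kappa>0$, the restriction $j\ge j_P$ in \eqref{B} and \eqref{F} can be dropped, because by \eqref{sup} a level $j<j_P$ contributes $O(2^{-n\kappa(j_P-j)}\|f\|_X)$. We use Minkowski's embeddings
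\begin{equation}\label{Mink}
\dot N^{s,\tau}_{p,q}\subset\dot B^{s,\tau}_{p,q},\qquad \dot B^{s,\tau}_{p,\min(p,q)}\subset\dot F^{s,\tau}_{p,q}\subset\dot B^{s,\tau}_{p,\max(p,q)},
\end{equation}
and Jawerth's embedding \cite{Ja}
\begin{equation}\label{Jaw}
\dot F^s_{p,\infty}\subset\dot B^{s-n/p+n/\bar p}_{\bar p,\,p},\qquad p<\bar p\le\infty .
\end{equation}

\begin{lem}\label{one}
Assume \eqref{C1} and \eqref{C2}. There is $t\in[0,1]^2$ with $L\le L^t$ on $[0,1]$ and $L(1)=L^t(1)$. For this $t$ and every function $v$,
\begin{equation}\label{Hol}
\|v\|_{\cM}\le\prod\big(\|v\|_{\cM_i}^{t_i}\|v\|_\infty^{1-t_i}\big)^{\theta_i}.
\end{equation}
Moreover, $2^{js}\|f_j\|_{\cM}\le\prod(2^{js_i}\|f_j\|_{\cM_i})^{\theta_i}$. If $K$ contains a point $d<1$, then $L=L^t$.
\end{lem}

\noindent{\bf Proof.} Since $\Phi=\max_tL^t$, the minimax theorem gives $t$ with $L\le L^t$ on $[0,1]$. This means $\tau\ge\tau(t)$ and $\kappa\le L^t(1)$. Multiplying $t$ by a number in $[0,1]$, we make the second inequality an equality. Then $p\le p(t)$, and \eqref{Hol} is H\"older's inequality on each cube. Since
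\begin{equation}\label{st}
s=\sum\theta_i\big(t_is_i+(1-t_i)\sigma_i\big),
\end{equation}
the next assertion follows from \eqref{sup}. Finally, $L\le L^t\le\Phi$, so $L$ and $L^t$ agree on $K$ as well as at $1$. $\hfill\Box$

\begin{lem}[cf.\ \cite{FJ}]\label{Car}
Let finitely many $b_Q\ge0$ satisfy $\sum_{Q\subset P}b_Q|Q|\le|P|$ for all $P$. Then there are $E_Q\subset Q$ with $|E_Q|\ge\frac78|Q|$ and $\sum b_Q1_{E_Q}\le8$.
\end{lem}

\noindent{\bf Proof.} Take $E_Q=\{x\in Q:\sum_{Z\subset Q}b_Z1_Z(x)\le8\}$ and use Chebyshev's inequality. At a point $x$, consider the largest $Q$ with $b_Q>0$ and $x\in E_Q$. $\hfill\Box$

\medskip
The necessary conditions come from one family of sequences. Let $P_0=[0,1)^n$, $j_1<\dots<j_M$, $0\le\nu_m\le j_m$ and $a_m>0$. Let $E_m\subset P_0$ be a union of cubes of level $j_m$. We require that every cube of level $\nu_m$ in $P_0$ contains at most one of them, and that at least half contain one. Put $f_{j_m}=a_m1_{E_m}$, and $f_j=0$ for other $j$.

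\begin{lem}\label{test}
Let $h_m=a_m2^{j_m\sigma}$ and $g_m=h_m2^{n(\nu_m/p-\tau j_m)}$. For every space $X$,
$$
\|g\|_{\ell^r}\lesssim\|f\|_X\lesssim\|g\|_{\ell^r}+\|h\|_{\ell^\rho},
$$
provided that the $E_m$ are disjoint when $X$ is of type F. Disjoint sets $E_m$ exist if $\sum_m2^{n(\nu_m-j_m)}\le1/2$.
\end{lem}

\noindent{\bf Proof.} For disjoint $E_m$, the norm of type F equals that of $\dot B^{s,\tau}_{p,p}$. The lower bound comes from $P=P_0$. If $P\subset P_0$ has level $l\le j_m$, then
$$
2^{j_ms}|P|^{-\tau}\|f_{j_m}\|_{L^p(P)}\le h_m2^{-n\tau(j_m-l)}2^{n(\nu_m-l)^+/p}\le\max\big(g_m,\,h_m2^{-n\tau(j_m-l)}\big).
$$
This gives the upper bound; note that $h_m\le g_m$ if $\tau=0$. To make the sets disjoint, choose them successively. The earlier sets have total measure at most $1/2$, so at most half of the cubes of level $\nu_m$ are covered by them. Each of the other cubes contains a free cube of level $j_m$. $\hfill\Box$

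\medskip
\noindent{\bf Proof of Theorem \ref{T1}.} (Sufficiency) We regard $\dot B^s_{p,q}$ as $\dot B^{s,0}_{p,q}$, so that $\|f\|_X$ is a supremum over cubes $P$. Fix $P$ and discard the cubes not contained in it. By \eqref{C1} we may dilate and translate so that $P=P_0$. Then only levels $j\ge0$ occur. Let $A$ be the term of the supremum belonging to $P_0$. We must show that $A\lesssim A_0^{\theta_0}A_1^{\theta_1}$. If $X=\dot B^s_{p,\infty}$, this is Lemma \ref{one}. So we assume $q<\infty$ unless $X$ is of type F.

{\bf Step 1.} Suppose that the triple is neither flat nor resonant. For $\eta\in(0,1)$, apply Lemma \ref{one} with $\eta$ in place of $\theta$ and with the Morrey parameter
$$
\max_{0\le d\le1}\big(d/p-(1-\eta)L_0^+(d)-\eta L_1^+(d)\big)\in[0,1/p]
$$
in place of $\tau$. This gives $2^{jS(\eta)}\|f_j\|_p\lesssim A_0^{1-\eta}A_1^\eta$, where
$$
S(\eta)=s+\min_{0\le d\le1}\big\{n(\Phi-L)(d)-(\eta-\theta)D(d)\big\}.
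$$
The minimum may be restricted to $0$, $1$ and the break points of $L_0^+,L_1^+$. If $K=\emptyset$, then $S(\theta)>s$. Otherwise $D$ equals a constant $D_*\ne0$ on $K$, and $S(\theta\pm\delta)=s\mp\delta D_*$ for small $\delta>0$. Hence
$$
2^{js}\|f_j\|_p\lesssim A_0^{\theta_0}A_1^{\theta_1}\min_\pm\big(2^{jD_*}A_1/A_0\big)^{\pm\delta}.
$$
In both cases every positive power of the left side can be summed over $j$, and \eqref{Mink} finishes the proof.

{\bf Step 2.} We express all three norms as weighted norms of one kind. Put $Y_i=\dot N^{s_i,\tau_i}_{p_i,\rho_i}$, except that $Y_i=\dot B^{s_i-n/(2p_i)}_{2p_i,\,p_i}$ when $X_i=\dot F^{s_i}_{p_i,q_i}$. By \eqref{sup} and \eqref{Jaw}, $X_i\subset Y_i$. Given a small $\eps>0$, there is a positive sequence $(e_j)_{j\ge0}$ with $\sum e_j\le1$ and $2^{-\eps}\le e_{j+1}/e_j\le2^\eps$ such that:
\begin{itemize}
\item[(a)] the $j$-th term in the $Y_i$-norm of $f$ is $\lesssim A_ie_j^{1/\rho_i}$;
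\item[(b)] $2^{js_i}\|f_j\|_{p_i}\lesssim A_ie_j^{1/q_i}$ if $X_i$ is not of type F;
\item[(c)] $2^{js}\|f_j\|_p\lesssim Ae_j^{1/q}$ if $X$ is not of type F.
\end{itemize}
Indeed, each requirement with a finite exponent asks $e_j$ to dominate a sequence whose sum is $O(1)$. Add these sequences and a unit mass at $j=0$, convolve with $2^{-\eps|j|}$, and normalize.

Below, Lemma \ref{Car} is applied at most once for each $X_i$. Let $E_Q$ be the intersection of the resulting sets ($E_Q=Q$ if there are none), and put $\tilde f_j=\sum_{j_Q=j}a_Q1_{E_Q}$. For $w=(\alpha,\beta,\omega)$ with $\alpha,\beta\ge0$, define
$$
[w;s]=\big\|\,\|\{e_j^\omega2^{js}\tilde f_j\}\|_{\ell^{1/\beta}}\big\|_{L^{1/\alpha}(P_0)} .
$$
By H\"older's inequality, this is a log-convex function of $(w,s)$. Put $w_X=(1/p,1/q,0)$ for type F, and $w_X=(1/p,1/p,1/p-1/q)$ otherwise. In both cases the last entry is $1/p-1/r$. We claim that
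\begin{equation}\label{three}
A\lesssim[w_X;s],\qquad [w_{X_i};s_i]\lesssim A_i,\qquad [(0,0,-1/\rho_i);\sigma_i]\lesssim A_i .
\end{equation}
The second bound follows from the definition or from (b), and the third from (a) and \eqref{sup}. For type F, the first follows from $|E_Q|\ge\frac34|Q|$ and the Fefferman--Stein maximal inequality. For the other targets, put $z_j=2^{js}\|f_j\|_p/(Ae_j^{1/q})$. Then $z_j\lesssim1$ and $\sum e_jz_j^q=1$. Hence $(\sum e_jz_j^p)^{1/p}\gtrsim1$: use $z_j\lesssim1$ if $p\le q$, and H\"older's inequality if $p>q$. This is the first bound.

{\bf Step 3.} Let the triple be resonant, and take $t$ from \eqref{C4}. By \eqref{three}, there are functions $U_i$ with $\|U_i\|_{p_i}\lesssim A_i$ and
\begin{equation}\label{four}
e_j^{1/p_i-1/r_i}2^{js_i}\tilde f_j\le U_i,\qquad e_j^{-1/\rho_i}2^{j\sigma_i}\tilde f_j\lesssim A_i\qquad(i=0,1).
\end{equation}
Multiply these four bounds, raised to the powers $\theta_it_i$ and $\theta_i(1-t_i)$. By \eqref{st},
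$$
e_j^{\omega}2^{js}\tilde f_j\lesssim U:=\prod\big(U_i^{t_i}A_i^{1-t_i}\big)^{\theta_i},\qquad \omega=\frac1p-\frac1{r(t)}\le\frac1p-\frac1r,
$$
and $\|U\|_p\lesssim A_0^{\theta_0}A_1^{\theta_1}$. Since $e_j\le1$, it remains to carry out the summation over $j$.

Suppose that two bounds in \eqref{four} with positive powers contain different powers of $2^j$. Move a small amount $\pm\delta$ from one power to the other. This improves $U$ to $U\min(\zeta_j,1/\zeta_j)^\delta$, where $\zeta_j=\zeta(x)e_j^{a}2^{jb}$ with $b\ne0$. The numbers $a,b$ depend only on the parameters. For small $\eps$, the sequence $\zeta_j$ is monotone at a geometric rate. Thus $\|e_j^\omega2^{js}\tilde f_j\|_{\ell^{1/\beta}}\lesssim U$ for every $\beta$, and \eqref{three} gives the result.

Otherwise, all the bounds with positive powers contain $2^{js}$. As the triple is not flat, some $i$ has $s_i\ne s$. Then $t_i=0$, $\sigma_i=s$ and $\kappa_i>0$. Let $\bar\kappa>0$ be the value of $\kappa$ for $Y_i$. For large $\beta$, (a) and H\"older's inequality give
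$$
\Big(\frac1{|P|}\int_P\big(e_j^{-1/\rho_i}2^{js}f_j\big)^{1/\beta}\Big)^{\beta}\lesssim A_i2^{-n\bar\kappa(j-j_P)},\qquad j\ge j_P .
$$
Lemma \ref{Car} therefore improves the third bound in \eqref{three} to $[(0,\beta,-1/\rho_i);s]\lesssim A_i$. Log-convexity gives $[(1/p,\theta_i\beta,\omega);s]\lesssim A_0^{\theta_0}A_1^{\theta_1}$, which suffices for large $\beta$.

{\bf Step 4.} Let the triple be flat, and write $[w]=[w;s]$. To $w$ we associate the affine function
$$
\ell_w(\gamma,\mu)=-\omega+\beta\mu-\alpha\gamma\quad\text{on }\Omega=[0,\infty)\times[0,1].
$$
The inequality $\ell_w\le\ell_{w'}$ on $\Omega$ means that $\alpha\ge\alpha'$ and $\omega-\omega'\ge(\beta-\beta')^+$. It implies $[w]\le[w']$, by H\"older's inequality with $|P_0|=1$ and $\sum e_j\le1$.

Define a set $W_i$ by
$$
W_i=\begin{cases}\{w_{X_i}\}&\text{if $X_i$ is not Carleson},\\
\{w_{X_i},\,(0,1/q_i,0)\}&\text{if $X_i$ is Carleson, $q_i\le p_i$},\\
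\{(0,0,0),\,(0,1/p_i,1/p_i-1/q_i)\}&\text{if $X_i$ is Carleson, $q_i>p_i$}.\end{cases}
$$
Then $[w]\lesssim A_i$ for $w\in W_i$. For the first members this is \eqref{three}. For the second members it follows from Lemma \ref{Car}, because H\"older's inequality gives, respectively,
$$
\sum_{j\ge j_P}\int_P(2^{js}f_j)^{q_i}\le A_i^{q_i}|P|,\qquad \sum_{j\ge j_P}e_j^{1-p_i/q_i}\int_P(2^{js}f_j)^{p_i}\le A_i^{p_i}|P| .
$$
Put $\Lambda_i=\max_{w\in W_i}\ell_w$. We claim that
\begin{equation}\label{LP}
\ell_{w_X}\le\theta_0\Lambda_0+\theta_1\Lambda_1\quad\text{on }\Omega .
\end{equation}
On the path $\Gamma=\{((c-1)^+,(1-c)^+):c\ge0\}$ one computes $\Lambda_i=\Psi_i(c)$ and $\ell_{w_X}\le\Psi(c)$. So \eqref{LP} holds on $\Gamma$ by \eqref{C3}. There are three cases.

{\it Case 1.} No $X_i$ is Carleson, or exactly one is and it has $q_i\le p_i$. Both sides of \eqref{LP} are affine on $\Omega$, or on each of the two pieces into which the segment from $(0,1)$ to $(p_i/q_i-1,0)$ cuts $\Omega$. Each piece is the closed convex hull of its intersection with $\Gamma$.

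{\it Case 2.} Exactly one $X_i$ is Carleson, and $q_i>p_i$. Then $\Lambda_i$ does not depend on $\gamma$, so both sides have constant slopes in $\gamma$. The ray $\mu=0$ orders these slopes, and \eqref{LP} extends from the side $\gamma=0$.

{\it Case 3.} Both $X_i$ are Carleson. Then $\kappa=0$, so $X$ is not of type F. With $c=1+\gamma-\mu$, we have $\ell_{w_X}=1/q-c/p$ and $\Lambda_i\ge\Psi_i(c)$ on all of $\Omega$.

This proves \eqref{LP}. By the minimax theorem, there are $w_i$ in the convex hull of $W_i$ such that $w'=\theta_0w_0+\theta_1w_1$ satisfies $\ell_{w_X}\le\ell_{w'}$ on $\Omega$. Hence $A\lesssim[w_X]\le[w']\lesssim A_0^{\theta_0}A_1^{\theta_1}$.

\medskip
(Necessity) The following arguments apply to every target in the table. A single cube of level $j\in\mathbb Z$ gives \eqref{C1}. Lemma \ref{test} with $M=1$, $\nu_1=\lfloor dj_1\rfloor$ and $j_1\to\infty$ gives \eqref{C2}. Now let $M$ be large and $j_m=J+m$, with $J$ large in terms of $M$. We write $g^i,h^i$ for the sequences of Lemma \ref{test} belonging to $X_i$.

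First, let the triple be flat and $c\ge0$. Take $a_m=2^{-j_ms}$ and $\nu_m=j_m-k$, where $2M^c\le2^{nk}\lesssim M^c$. Split the indices into $\sim M^{(1-c)^+}$ batches of at most $M^{\min(c,1)}$ members, and choose the $E_m$ disjoint within each batch. For each of the three spaces, $g_m\sim M^{-c/p}$ and $h_m=2^{-nj_m\kappa}$. By Lemma \ref{test} and \eqref{sup}, its norm is $\sim M^{\Psi(c)}$, except possibly for type F with $c<1$. In that case $\sum1_{E_m}\lesssim M^{1-c}$ and $\int\sum1_{E_m}\sim M^{1-c}$, so the norm is $\sim M^{(1-c)/q}=M^{\Psi(c)}$ again. This proves \eqref{C3}.

Next, let the triple be resonant with $D=0$ on $K$. Pick $d\in K$; then $d<1$. The numbers $\sigma+nL(d)$ and $\sigma_i+nL_i^+(d)$ have a common value $\lambda$. Take
$$
a_m=2^{-j_m\lambda},\qquad \nu_m=\lfloor dj_m-(c/n)\log_2M\rfloor,
$$
where $c\in\mathbb R$ is arbitrary if $d>0$, and $c=0$ if $d=0$. The $E_m$ can be taken disjoint, and
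$$
g_m\sim M^{-c/p},\qquad g^i_m\sim M^{-c/p_i}2^{-nj_m(L_i^+-L_i)(d)},\qquad h^i_m=2^{-nj_mL_i^+(d)} .
$$
Let $I$ be the set of $t\in[0,1]^2$ with $t_iL_i(d)=L_i^+(d)$ for $i=0,1$. Letting first $J$ and then $M$ tend to infinity, we obtain
\begin{equation}\label{dual}
\frac1r-\frac cp\le\max_{t\in I}\Big(\frac1{r(t)}-\frac c{p(t)}\Big).
\end{equation}
If $d>0$, this holds for all real $c$. Separation of convex sets in the plane then gives $t\in I$ with $p(t)=p$ and $r\ge r(t)$. Since $L^t(d)=L(d)$, we have $L^t=L$. If $d=0$, then $r(t)$ is constant on $I$, because $r_i=\rho_i$ when $\tau_i=0$. The pair $t$ of Lemma \ref{one} lies in $I$ and has $L^t=L$. In both cases \eqref{C4} follows.

Finally, suppose that $D$ is not constant on $K$, and let $d$ be an interior point of $K$. On $K$ we have $L_i^+=t_iL_i$ with $t_i\in\{0,1\}$, so $L=L^t$. Also, either $L_i(d)\ne0$ or $L_i\equiv0$. There is $d'\in\mathbb R$ such that $\sigma+nL(d')$ and $\sigma_i+nt_iL_i(d')$ have a common value $\lambda$. Take $a_m=2^{-m\lambda}$, $\nu_m=\lfloor dJ+d'm\rfloor$ and disjoint $E_m$. For large $J$, Lemma \ref{test} gives
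$$
\|f\|_X\gtrsim2^{J(\sigma+nL(d))}M^{1/r},\qquad A_i\lesssim2^{J(\sigma_i+nL_i^+(d))}M^{t_i/r_i+(1-t_i)/\rho_i}.
$$
Hence $r\ge r(t)$. $\hfill\Box$

\section{Proof of Theorem \ref{T2}}

The supremum over cubes now lies inside the sum over $j$, so different levels may use different, nested cubes. The next lemma controls their overlap.

\begin{lem}\label{stop}
Let $0<p_1<q_1<\infty$. Let $v_1,\dots,v_M\ge0$ be nonzero dyadic step functions, with $v_k$ supported in a dyadic cube $P_k$, and suppose that
\begin{equation}\label{hyp}
\sum_k\|v_k\|^{q_1}_{L^{p_1}(P)}\le|P|^{\tau_1q_1}\quad\text{for all }P .
\end{equation}
Put $y_k=|P_k|^{-\tau_1}\|v_k\|_{p_1}$ and $z_k=v_k/y_k$. Then there are finite unions $S_k\subset P_k$ of dyadic cubes such that $\int_{S_k}v_k^{p_1}\ge\frac12\int v_k^{p_1}$ and
$$
\sum\big\{y_k^{q_1}:x\in S_k,\ \zeta<z_k(x)\le2\zeta\big\}\lesssim1\qquad(x\in\mathbb R^n,\ \zeta>0).
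$$
\end{lem}

\noindent{\bf Proof.} Order the indices so that $|P_k|$ does not increase. Put $\lambda=q_1/p_1>1$, $b_k=y_k^{q_1}\le1$ and $m_k=z_k^{p_1}dx$. Then \eqref{hyp} gives $\sum_lb_lm_l(P_k)^\lambda\le m_k(P_k)^\lambda$. Let $H$ be a large constant. By induction on $k$, we define for $Z\subset P_k$
$$
T_k(Z)=b_km_k(Z)+\sum_{l<k,\ l\text{ alive on }Z}b_lm_l(Z),
$$
and we call $k$ {\it alive} on $Z$ if $T_k(Z')\le Hm_k(Z')$ whenever $Z\subset Z'\subset P_k$. The index $k$ is not alive on cubes that are not contained in $P_k$. Within $P_k$, an index $l<k$ that is alive on a cube is alive on every larger cube. Hence $T_k$ is superadditive.

Let $T=T_k(P_k)-b_km_k(P_k)$. The partial sums of $T$ are the numbers $T_l(P_k)\le Hm_l(P_k)$, where $l<k$ is alive on $P_k$. Summing over these $l$, we get
$$
T^\lambda\le\lambda\sum_lb_lm_l(P_k)T_l(P_k)^{\lambda-1}\le\lambda H^{\lambda-1}m_k(P_k)^\lambda .
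$$
For large $H$ this gives $T_k(P_k)\le\frac H2m_k(P_k)$. By superadditivity, the maximal cubes $Z\subset P_k$ with $T_k(Z)>Hm_k(Z)$ carry at most half of $m_k$. There are finitely many of them, since $T_k/m_k$ cannot increase below a level at which all the $v_l$ are constant. Remove them from $P_k$ to obtain $S_k$. A small cube containing $x\in S_k$ now shows that
$$
\sum_{l\le k,\ x\in S_l}b_lz_l(x)^{p_1}\le Hz_k(x)^{p_1}.
$$
Apply this with the largest $k$ that occurs in the sum to be estimated. $\hfill\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.} (Sufficiency) By Lemma \ref{one}, we may assume $q<\infty$.

{\bf Step 1.} Suppose that $\sigma_0\ne\sigma_1$ and $L_0^+=L_1^+$ on $K$. Checking the break points, we see that \eqref{C2} persists when $\theta$ is replaced by $\theta\pm\delta$. Lemma \ref{one} then gives
$$
2^{js}\|f_j\|_\cM\lesssim A_0^{\theta_0}A_1^{\theta_1}\min_\pm\big(2^{j(\sigma_0-\sigma_1)}A_1/A_0\big)^{\pm\delta},
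$$
which is summable. This case cannot be flat. From now on, we may therefore assume $1/q\le\sum\theta_i/\rho_i$.

If $X_i\subset\dot N^{s_i,\tau_i}_{p_i,\rho_i}$ for both $i$, then \eqref{GN} follows from Lemma \ref{one} and H\"older's inequality in $j$. This inclusion holds unless $X_i=\dot F^{s_i}_{p_i,q_i}$ with $p_i<q_i$. So we assume that $X_0$ is such a space. Put $g=\|\{2^{js_0}f_j\}\|_{\ell^{q_0}}$, so that $\|g\|_{p_0}\sim A_0$.

{\bf Step 2.} Let the triple be non-flat, and take $t$ from Lemma \ref{one}. The space $X^t=\dot N^{s,\tau(t)}_{p(t),q}$ is contained in $X$, so it suffices to treat $X^t$. If $\tau(t)=0$, then $1/r(t)=\sum\theta_i/\rho_i$, and Theorem \ref{T1} applies. So let $t_1\tau_1>0$; then $X_1\subset\dot N^{s_1,\tau_1}_{p_1,\rho_1}$. If $t_0<1$, use \eqref{Jaw} with $\bar p=p_0/t_0$ and conclude as in Step 1.

Now let $t_0=1$ and $\delta=(s-s_0)/2\ne0$. Put $v_j=2^{js_0}f_j$ and
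$$
S_j=\{x:2^{\delta j}v_j(x)\ge2^{\delta k}v_k(x)\text{ for all $k$ with }\delta(k-j)>0\}.
$$
The nonzero values $v_j(x)$ with $x\in S_j$ are monotone at a geometric rate. Hence $\sum_jv_j^{p_0}1_{S_j}\lesssim g^{p_0}$. Given $j$ and $x$, maximize $2^{\delta k}v_k(x)$ over all $k$ with $\delta(k-j)\ge0$. This shows that
\begin{equation}\label{thin}
2^{js}f_j\le\sup_k2^{-|\delta||k-j|}2^{ks}f_k1_{S_k}.
\end{equation}
By \eqref{Hol}, \eqref{st} and \eqref{sup},
$$
2^{ks}\|f_k1_{S_k}\|_{\cM^{\tau(t)}_{p(t)}}\le\|v_k1_{S_k}\|_{p_0}^{\theta_0}\big(2^{ks_1}\|f_k\|_{\cM_1}\big)^{\theta_1}.
$$
The right side has $\ell^q$-norm $\lesssim A_0^{\theta_0}A_1^{\theta_1}$, and \eqref{thin} transfers this bound to $f$.

If $t_0=1$ and $s=s_0$, then \eqref{st} reads $s_0=\sigma_1+nt_1\kappa_1$. Since $s_1\ne s_0$, we have $\kappa_1>0$ and $0<t_1<1$. Apply the preceding argument to the two pairs $(1,t_1\pm\eps)$, with the smoothness given by \eqref{st}, which differs from $s_0$. The $X^t$-norm is at most the geometric mean of the two resulting norms.

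{\bf Step 3.} From now on the triple is flat, and we may take $s=0$. Condition \eqref{C3} at $c=0$ gives $q\ge q_\theta$. If $X_1$ is of type N, use $X_0\subset\dot B^0_{p_0,q_0}$ and Lemma \ref{one}. If $X_1=\dot F^0_{p_1,q_1}$, then $q\ge\max(p_\theta,q_\theta)$. In this case use H\"older's inequality and $\dot F^0_{p_\theta,q_\theta}\subset\dot B^0_{p_\theta,q}\subset X$.

It remains to treat $X_1$ of type B or F with $\tau_1>0$. Then $a:=q\theta_0/p_0\ge1$. Normalize $A_1=1$; we must show that $\|f\|_X^q\lesssim A_0^{q\theta_0}$. For each $j$ with $f_j\ne0$, let $P_j$ be a cube of level at most $j$ at which $\|f_j\|_\cM$ is attained.

Suppose that $a>1$. Let $m=g^{p_0}dx$, and fix $k$ with $2^{-nk\tau p}\le1/2$. Among the subcubes of $P$ of level $j_P+k$, let $P'$ be one of largest $m$-measure. By the choice of $P_j$,
$$
\int_{P_j'}f_j^p\le\frac12\int_{P_j}f_j^p .
$$
Keep only the cubes $Q\subset P$ with $Q\not\subset P'$. The $p_0$-th power of the $X_0$-norm of this subsequence is $\lesssim m(P\setminus P')$, because every retained cube that meets $P'$ contains the siblings of $P'$. Theorem \ref{T1}, with target $\dot B^{0,\tau}_{p,q}$, gives
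$$
\sum_{j:P_j=P}\|f_j\|_\cM^q\lesssim m(P\setminus P')^a\lesssim m(P)^a-\sum_{Z\subset P,\ j_Z=j_P+k}m(Z)^a .
$$
The last inequality holds since $a>1$ and $\sum m(Z)^a\le m(P')^{a-1}m(P)$. The sum over all $P$ telescopes and is $\lesssim m(\mathbb R^n)^a\sim A_0^{q\theta_0}$.

{\bf Step 4.} Let $q=p_0/\theta_0$, and suppose that $X_1$ is of type F or $q_1\le p_1$. If $\kappa_1=0$, then $\kappa=1/q$, so $\|f_j\|_\cM\le\|f_j\|_q$. As in Step 4 of Section 2, Lemma \ref{Car} gives $\tilde f_j\le f_j$ with $\|\tilde f_j\|_q\sim\|f_j\|_q$ and $\|\tilde f\|_{\ell^{q_1}}\lesssim1$. Then $\sum\tilde f_j^q\lesssim g^{p_0}$, and we integrate.

If $\kappa_1>0$, then \eqref{C2} near $d=1$ gives $p\le p_\theta$. By \eqref{Mink}, $g_1=\|f\|_{\ell^{q_1}}$ satisfies $\|g_1\|_{\cM_1}\lesssim1$. Write $f_j=b_j^{\theta_0}g_1^{\theta_1}$. Since $q\ge q_\theta$, we have $\sum b_j^{p_0}\le g^{p_0}$. Also $\|f_j\|^q_\cM\lesssim\|b_j\|_{p_0}^{p_0}$ by H\"older's inequality, and we sum over $j$.

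{\bf Step 5.} In the remaining case, $q=p_0/\theta_0$, $X_1$ is of type B and $p_1<q_1$. Since (E1) fails, $\kappa_1>0$ and $p\le p_\theta$. After dividing $f$ by a constant, $v_j=f_j1_{P_j}$ satisfies \eqref{hyp}. Let $y_j=|P_j|^{-\tau_1}\|v_j\|_{p_1}\le1$. As the triple is not exceptional, one of the next two cases occurs.

{\it Case 1.} Either $q>q_\theta$, or $(p_0,q_0)=(p_1,q_1)$. By H\"older's inequality, we may replace $X$ by the smaller space $\dot N^{0,\theta_1\tau_1}_{p_\theta,q}$, and we choose the $P_j$ accordingly. Let $\bar q=q-\eps$, with $\eps>0$ small if $q>q_\theta$, and $\eps=0$ otherwise. There are $\eta_\pm\in(0,1)$ with
$$
\eta_-<p_0/\bar q<\eta_+,\qquad 1/\bar q\le\eta_\pm/q_0+(1-\eta_\pm)/q_1 .
$$
Take $S_j$ from Lemma \ref{stop}. Fix $x$ and $\zeta\in2^{\mathbb Z}$, and consider the $j$ with $x\in S_j$ and $\zeta<z_j(x)\le2\zeta$. On this set of indices, $\|y\|_{\ell^{q_1}}\lesssim1$ and $\|y\|_{\ell^{q_0}}\le g(x)/\zeta$. Hence $\|y\|_{\ell^{\bar q}}\lesssim(g(x)/\zeta)^{\eta_\pm}$, and
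$$
\sum_j1_{S_j}v_j^{p_0}y_j^{q\theta_1-\eps}=\sum_j1_{S_j}z_j^{p_0}y_j^{\bar q}\lesssim\sum_\zeta\zeta^{p_0}\min_\pm(g/\zeta)^{\bar q\eta_\pm}\lesssim g^{p_0}.
$$
We integrate and use H\"older's inequality to obtain
\begin{equation}\label{layer}
\sum_j\big(|P_j|^{-\tau}\|v_j1_{S_j}\|_p\big)^q\le\sum_j\|v_j1_{S_j}\|_{p_0}^{p_0}y_j^{q\theta_1}\lesssim A_0^{p_0}\max_jy_j^\eps .
\end{equation}
If $\eps=0$, then $p=p_1$ and $\|v_j1_{S_j}\|_p\gtrsim\|v_j\|_p$, so we are done. If $\eps>0$, repeat the argument with $v_j1_{P_j\setminus S_j}$, and continue in this way. After $l$ repetitions we have $y_j\le2^{-l/p_1}$. So the bounds \eqref{layer} decay geometrically and the remainders tend to zero. Summing the layers completes this case.

{\it Case 2.} Here $q=q_\theta$, $p<p_\theta$, and either $q_0=q_1$ or $\tau_1q_1\le1$. Choose $\bar p<p_0$ with $1/p>\theta_0/\bar p+\theta_1/p_1$, and let $x_j=(|P_j|^{-1}\int v_j^{\bar p})^{1/\bar p}$. By the Fefferman--Stein inequality, $G=\|\{x_j1_{P_j}\}\|_{\ell^{q_0}}$ satisfies $\|G\|_{p_0}\lesssim A_0$. Since $q\kappa=1+q\theta_1\kappa_1$, H\"older's inequality gives, for all $\eta$ near $\theta_1$,
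\begin{equation}\label{eta}
\|f_j\|_\cM^q\le|P_j|^{1+q\kappa_1(\theta_1-\eta)}x_j^{q(1-\eta)}y_j^{q\eta}.
\end{equation}
If $q_0=q_1$, then $\sum_{P_j=P}y_j^q\le1$. For $x\in P$ it follows that
$$
|P|^{-1}\sum_{P_j=P}\|f_j\|^q_\cM\le G(x)^{p_0}\min_\pm\big(G(x)|P|^{\kappa_1}\big)^{\pm q\delta}.
$$
Sum over $P\ni x$ and integrate in $x$.

If $\tau_1q_1\le1$, then \eqref{hyp} gives $\sum_{P_j\subset P}y_j^{q_1}|P_j|^{\tau_1q_1}\le|P|^{\tau_1q_1}$, and hence $\sum_{P_j\subset P}y_j^{q_1}|P_j|\le|P|$. Lemma \ref{Car} provides sets $E_j\subset P_j$ with $|E_j|\sim|P_j|$ and $\sum y_j^{q_1}1_{E_j}\le8$. By \eqref{eta} with $\eta=\theta_1$,
$$
\|f\|_X^q\lesssim\int\sum_j1_{E_j}x_j^{q\theta_0}y_j^{q\theta_1}\lesssim\int G^{p_0}.
$$

\medskip
(Necessity) Conditions \eqref{C1}--\eqref{C3} were obtained in Section 2. For \eqref{C5}, we use $M$ blocks. The $m$-th block is a dilate and translate of the set in Lemma \ref{test}: it consists of $2^{n\lfloor dk_m\rfloor}$ cubes of level $j_m$, spread evenly in a cube of level $j_m-k_m$.

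If $\sigma_0=\sigma_1$, take $j_m=m$ and $k_m=0$. Otherwise, choose $d\in K$ with $L_0^+(d)\ne L_1^+(d)$. Then take $j_m=\pm m$ and integers $k_m\ge0$ with
$$
j_m(\sigma_0-\sigma_1)+nk_m(L_0^+-L_1^+)(d)=O(1).
$$
With suitable heights, every block has norm $\gtrsim1$ in $X$ and norm $\lesssim1$ in $X_0$ and $X_1$. Place the blocks so far apart that, for $\tau_i>0$, cubes meeting two of them contribute less than $1$. Then $\|f\|_X\gtrsim M^{1/q}$ and $A_i\lesssim M^{1/\rho_i}$. This proves \eqref{C5}.

It remains to disprove \eqref{GN} for exceptional triples satisfying \eqref{C1} and \eqref{C2}. We take $s=0$ and a large integer $R$.

{\it Case 1: $\tau_1p_1=1$.} Here $\kappa=1/q$. Choose $0=l_1<\dots<l_{R+1}$ with $l_{k+1}-l_k\ge2^{nl_k}$. To the cubes $P\subset P_0$ of level $l_k$, $k\le R$, assign distinct levels $j(P)\in[l_k,l_{k+1})$, and put $f_{j(P)}=1_P$. Then $\|f\|_X=R^{1/q}$ and $A_0=R^{1/q_0}$.

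Let $Z\subset P_0$ with $l_k\le j_Z<l_{k+1}$. In \eqref{B}, the generations before $k$ are not counted, and generation $k$ contributes at most $1$. A generation $k'>k$ contributes $2^{-n(l_{k'}-j_Z)(q_1/p_1-1)}$ to the $q_1$-th power. So $A_1\lesssim1$. Now \eqref{GN} would give $R^{\theta_0/p_0}\lesssim R^{\theta_0/q_0}$, which is false.

\smallskip
In the other cases, $\kappa_1>0$ and $q=q_\theta$. For $0<d\le1$, define families $\mathcal C_l$ of cubes of level $l$ as follows. Let $\mathcal C_0=\{P_0\}$. To pass from $\mathcal C_{l-1}$ to $\mathcal C_l$, keep all the children of each cube if $\lfloor dl\rfloor>\lfloor d(l-1)\rfloor$, and one child otherwise. A cube of $\mathcal C_l$ has $\sim2^{ndk}$ descendants in $\mathcal C_{l+k}$. We shall list finitely many dyadic step functions. They are to be used as the $f_j$ at distinct levels, all finer than every cube in the construction.

{\it Case 2: $q_0\ne q_1$, and $\tau_1q_1>1$ or $p=p_\theta$.} Take $d=1$ if $\tau_1q_1>1$, and any $d\in(\tau_1p_1,\tau_1q_1)$ otherwise. In both situations $L_1(d)>0$, $d<\tau_1q_1$, and $L(d)=d/q+\theta_1L_1(d)$. Let $E$ be the union of $\mathcal C_R$. Then $|E|^{1/p}=|E|^{1/p_\theta}$, since $|E|=1$ or $p=p_\theta$.

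As $q_0\ne q_1$, there are $\Lambda>0$ and integers $m_l\ge1$ with
$$
m_l^{1/q_1-1/q_0}\sim\Lambda2^{nlL_1(d)},\qquad 0\le l\le R .
$$
For each $P\in\mathcal C_l$, take $m_l$ copies of $m_l^{-1/q_0}1_{E\cap P}$. Then $A_0\sim R^{1/q_0}|E|^{1/p_0}$.

Note that $|E\cap P|\sim|E||P|^d$. On a cube $Z\in\mathcal C_k$, generation $l$ contributes to \eqref{B} at most a constant times
$$
\Lambda|E|^{1/p_1}2^{-n(k-l)L_1(d)}\ \ (l\le k),\qquad \Lambda|E|^{1/p_1}2^{-n(l-k)(\tau_1-d/q_1)}\ \ (l>k).
$$
Other cubes give no more, so $A_1\lesssim\Lambda|E|^{1/p_1}$. Generation $l$ contributes to $\|f\|_X^q$ at least a constant times
$$
2^{ndl}m_l^{1-q/q_0}2^{-nlqL(d)}|E|^{q/p}\sim\Lambda^{q\theta_1}|E|^{q/p}.
$$
So \eqref{GN} would again give $R^{1/q}\lesssim R^{\theta_0/q_0}$.

{\it Case 3: $p=p_\theta$ and $p_0\ne p_1$.} Take $d=\tau_1p_1<1$, so that $L(d)=d/q$. Fix $k$ with $(1-d)k\ge1$, and call $\mathcal C_{kl}$ the $l$-th generation. Every $P$ in generation $l$ has a subcube $P^*$ of level $k(l+1)$ that is not in generation $l+1$. The cubes $P^*$ are pairwise disjoint. Let $M=2^R$. Since $p\ne p_1$, for $1\le h\le R$ we can solve
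$$
w_h^p\mu_h=1,\qquad w_h^{p_1}\mu_h=2^{-hp_1/q_1}.
$$
Since $q=q_\theta=p_0/\theta_0$, it follows that $w_h^{p_0}\mu_h=2^{h(1-p_0/q_0)}$.

Fix a small $\eta>0$ and then a large $J$. Let $P$ be in generation $l\in[1,M]$. For the $h$ with $2^h\mid l$, choose disjoint sets $E_{P,h}\subset P^*$ of measure $\sim\eta\mu_h|P|^d$. Each is to be a finite union of dyadic cubes, divided equally among the cubes of level $J$ in $P^*$. For every $h$, let $l(h)$ be the least multiple of $2^h$ with $l(h)\ge l$, and put
$$
v_P=\sum_{h=1}^Rw_h\sum_{Z\subset P,\ Z\text{ in generation }l(h)}1_{E_{Z,h}} .
$$
The $h$-th summand has support of measure $\sim\eta\mu_h|P|^d$. Hence $\|v_P\|_\cM\gtrsim(\eta R)^{1/p}|P|^{d/q}$, and
$$
\|f\|_X\gtrsim M^{1/q}(\eta R)^{1/p}.
$$
A point of $E_{Z,h}$ lies in the supports of exactly $2^h$ of the functions. Therefore
$$
A_0^{p_0}\sim\eta\sum_hM2^{-h}\mu_hw_h^{p_0}2^{hp_0/q_0}=\eta MR .
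$$

To estimate $A_1$, let $Z$ be in generation $l'$. If $P\supset Z$ is in generation $l$, only the summands with $2^h>l'-l$ meet $Z$. So
$$
\big(|Z|^{-\tau_1}\|v_P\|_{L^{p_1}(Z)}\big)^{q_1}\lesssim\Big(\eta\sum_{2^h>l'-l}2^{-hp_1/q_1}\Big)^{q_1/p_1}\lesssim\frac{\eta^{q_1/p_1}}{1+l'-l}.
$$
The sum over $l$ is $\lesssim\eta^{q_1/p_1}R$. The cubes $P\subset Z$ of a generation $l>l'$ contribute in total $\lesssim\eta^{q_1/p_1}2^{-ndk(l-l')(q_1/p_1-1)}$, which is summable.

Any other $Z\subset P_0$ that meets the supports is either comparable in size to a generation cube containing it, or lies in some $P^*$. In the latter case, equidistribution gains the factor $(|Z|/|P^*|)^{\kappa_1}$ over $P^*$ as long as $j_Z\le J$. For $j_Z>J$ the contribution is at most $C(R)|Z|^{\kappa_1}$, which is negligible for large $J$. Thus $A_1\lesssim\eta^{1/p_1}R^{1/q_1}$. Now \eqref{GN} would give $R^{\theta_1/p_1}\lesssim R^{\theta_1/q_1}$, contradicting $p_1<q_1$. $\hfill\Box$

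\section{Some consequences}

For three Besov spaces, $L(d)=d/p$ and $\Phi(d)=d/p_\theta$. So $K=[0,1]$ if $s=s_\theta$, and $K=\{0\}$ if $s<s_\theta$. The function $D$ is a nonzero constant on $K$ exactly in cases (b) and (c) of Theorem \ref{old}. Otherwise \eqref{C3} and \eqref{C4} reduce to $q\ge q_\theta$. Thus Theorem \ref{T1} contains Theorem \ref{old}. Likewise, Corollary \ref{C} contains Theorem 1.4 and, for $0<\theta<1$, Corollary 1.5 of \cite{HMOW}.

\medskip
\noindent{\bf Proof of Corollary \ref{C}.} In the resonant case $K$ contains a point $d<1$. Lemma \ref{one} gives $t$ with $L=L^t$, and $1/r(t)\ge\sum\theta_it_i/p_i=1/p$. So \eqref{C4} is automatic. In the flat case, \eqref{C3} says that $q\ge q_\theta$ and $p\le p_\theta$, and the latter follows from \eqref{C2}. Finally, $\|(-\Delta)^{s/2}u\|_{\cM^\tau_p}\sim\|u\|_{\dot F^{s,\tau}_{p,2}}$ for $1<p<\infty$ and $0\le\tau<1/p$; see \cite{SYY}. $\hfill\Box$

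\medskip
If $\tau_0p_0\le\tau_1p_1$ in Corollary \ref{C}, then, given \eqref{C1}, condition \eqref{C2} reads
$$
\tau p\ge\tau_0p_0,\qquad \frac{\tau_1p_1}{p}-\tau\le(1-\theta)\Big(\frac{\tau_1p_1}{p_0}-\tau_0\Big),\qquad s\le s_\theta .
$$
The next statement extends Proposition 3.3 of \cite{HMOW}, which has $\tau_0=0$, $q_0=p_0$ and $q_1=\infty$, and shows how far its indices can be moved.

\begin{cor}
Let $0\le\tau_0<1/p_0$, $s_0\ne s_1$, $p=p_0/\theta_0$, and let $X_0$ be $\dot B^{s_0,\tau_0}_{p_0,q_0}$ or $\dot N^{s_0,\tau_0}_{p_0,q_0}$. For every $q>0$, the inequality
$$
\|u\|_{\dot F^{s_\theta,\theta_0\tau_0}_{p,q}}\lesssim\|u\|_{X_0}^{1-\theta}\|u\|^\theta_{\dot B^{s_1}_{\infty,q_1}}
$$
holds if and only if $q_\theta\le p$.
\end{cor}

Indeed, $K=[\tau_0p_0,1]$ and $D$ is not constant on $K$. The equation $L=L^t$ forces $t_0=1$, and then $r(t)=q_\theta$.

The example in the abstract is Theorem \ref{T2} with $\theta=1/2$, $p_0=1$ and $q=q_0=q_1=2$. Conditions \eqref{C1}--\eqref{C3} and \eqref{C5} hold, and the triple is exceptional exactly when $p_1<2$ and $p_1\ne1$.

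\section{The nonhomogeneous spaces}

The spaces $B^{s,\tau}_{p,q}$, $F^{s,\tau}_{p,q}$ and $N^{s,\tau}_{p,q}$ are defined by \eqref{B}--\eqref{N} with $j\ge0$, where $\triangle_0$ is replaced by a low-pass filter. They reduce to the same three types.

\begin{thm}
The nonhomogeneous version of \eqref{GN} holds if and only if \eqref{C2} holds and either $\sigma<\theta_0\sigma_0+\theta_1\sigma_1$, or the homogeneous inequality holds with the same parameters.
\end{thm}

\noindent{\bf Proof.} Use a sufficiently regular wavelet basis, and count the scaling functions at level $0$. The problem becomes that of Section 2 for sequences with $f_j=0$ for $j<0$; see \cite{LYYSU,Sa}. Single cubes with $j\to\infty$ show that $\delta:=\sum\theta_i\sigma_i-\sigma\ge0$ is necessary. Families of $2^{n\lfloor dk\rfloor}$ unit cubes, spread evenly in a cube of side $2^k$, show that \eqref{C2} is necessary. If $\delta>0$, Lemma \ref{one} gives $2^{js}\|f_j\|_\cM\lesssim2^{-j\delta}A_0^{\theta_0}A_1^{\theta_1}$, and we conclude by \eqref{Mink}. If $\delta=0$, the inequality is invariant under dyadic dilations. Every finite sequence can be dilated into the levels $j\ge0$, so the two versions are equivalent. $\hfill\Box$

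\end{document}
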